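\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
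\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sst}{\mathrm{sst}}
\renewcommand{\tilde}[1]{\widetilde{#1}}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}

\title{Equivariant K-theoretic enumerative invariants\\ and Borcherds algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
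\maketitle

\begin{abstract}
We find all relations among the equivariant K-theoretic semistable invariants of Joyce and Liu, for representations of an arbitrary quiver. The invariants of a given slope generate the positive part of a Borcherds algebra. Its simple roots are the classes of stable objects and the multiples of the isotropic ones. Euler characteristics on the semistable stacks generate its enveloping algebra. For an acyclic quiver they generate Kostant's integral form over $\bZ$, and this accounts for all congruences too. For sheaves of fixed slope and negative Euler form, on a curve or on $\bP^2$, there are no relations.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A count of objects in an abelian category depends on a stability condition $\tau$. Joyce \cite{Joy21}, following a conjecture of \cite{GJT22}, controls this dependence by placing the virtual classes of moduli spaces in a Lie algebra. Liu \cite{Liu22} lifts the construction to K-theory, equivariantly for a torus $\sT$. His \emph{semistable invariants} $\sZ_\alpha(\tau)$ are functionals on the K-theory of the moduli stack. In the absence of strictly semistable objects they are virtual Euler characteristics. For trivial $\sT$, Karpov and Moreira \cite{KM25} realize the bracket as the commutator of an associative product. They show that the $\sZ_\alpha(\tau)$ are logarithms, for this product, of the functionals
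\[ \delta_\alpha(\tau) \coloneqq \chi\big(\fM^\sst_\alpha(\tau), -\big). \]
Wall-crossing formulae are now also available for Calabi--Yau categories of dimensions three and four \cite{KLT25, BKLT26}.

All these formulae express the invariants for one stability condition as Lie words in the invariants for another. They do not say which Lie words vanish. So they leave open which invariants carry new information, and in which Lie algebra wall-crossing really takes place.

This paper answers both questions for quivers. Let $Q$ be any finite quiver, with loops and oriented cycles allowed, and let $\sT$ scale its arrows so that all oriented cycles are contracted. Write $(-,-)$ for the symmetrized Euler form. Fix $\tau$ and a slope $\mu$. Let $\Sigma_\mu$ consist of the dimension vectors of $\tau$-stable representations of slope $\mu$, together with all positive multiples of those with $(\alpha,\alpha)=0$. Our main result (Theorem~\ref{thm:main}) is that the Lie algebra generated by the $\sZ_\alpha(\tau)$ of slope $\mu$ is presented by one generator $E_\alpha$ for each $\alpha\in\Sigma_\mu$, and the relations
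\begin{equation}\label{eq:serre}
\begin{aligned}
(\ad E_\alpha)^{1-(\alpha,\beta)}E_\beta &= 0 && \text{if } (\alpha,\alpha)=2 \text{ and } \beta\neq\alpha,\\
[E_\alpha,E_\beta] &= 0 && \text{if } (\alpha,\beta)=0.
\end{aligned}
\end{equation}
This is the positive part of a Borcherds algebra. For trivial $\tau$, it is the Lie algebra generated by the invariants of all stability conditions at once.

Three further results go into the theorem.
\begin{itemize}
\item The enveloping algebra of Liu's Lie algebra, viewed as a space of functionals, embeds in the associative algebra (Theorem~\ref{thm:pbw}). This holds for quivers with arbitrary relations and any torus. It converts the presentation above into a presentation of the algebra generated by the $\delta_\alpha(\tau)$.

\item For an acyclic quiver, the $\delta_\alpha(\tau)$ generate Kostant's form $U_\bZ(\fn)$, where $\fn$ is the positive part of the Kac--Moody algebra. Moreover, an element of $U(\fn)$ lies in $U_\bZ(\fn)$ exactly when all of its Euler characteristics are integers (Theorem~\ref{thm:kostant}).

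\item Semistable invariants obey a torus localization formula, even when there are strictly semistable fixed points (Theorem~\ref{thm:loc}). It places the equivariant invariants of any quiver in the coinvariants of a Kac--Moody algebra of infinite rank.
\end{itemize}

Several earlier results are close to these. The homological invariants of an acyclic quiver are Lie words in the classes of simple representations \cite{GJT22}, and Kac--Moody algebras sit inside lattice vertex algebras \cite{Bor86}. So the appearance of $\fn$ over $\bQ$ is to be expected. What Theorem~\ref{thm:kostant} adds is the associative and integral statement. Its proof uses Lusztig's Lagrangian construction \cite{Lus91}, in a form close to \cite{Hen24}, and the Kirwan surjectivity theorem of \cite{MN18}. The analogue of Theorem~\ref{thm:pbw} for constructible functions is due to Riedtmann and Joyce \cite{Rie94, Joy07}. Borcherds algebras are known to govern Hall algebras over finite fields \cite{SV01}, Lagrangian constructions for quivers with loops \cite{Boz16}, and BPS Lie algebras of $2$-Calabi--Yau categories \cite{DHS23}. In the last case the generators also come from simple objects and isotropic multiples. From \cite{Bor88, SV01} we take the idea of extracting a presentation from a positive definite form.

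For sheaves our answer is only partial. We show that the invariants of a fixed slope with negative Euler form, on a curve or on $\bP^2$, generate a free Lie algebra (Theorem~\ref{thm:sheaves}), as \eqref{eq:serre} would predict. We do not determine the relations between sheaves of different slopes, and we give no presentation when the semistable stacks are singular.

\subsection{Outline of the paper}

Section~\ref{sec:hall} concerns the associative algebra. It is defined in \S\ref{sec:functionals}, and compared with an enveloping algebra in \S\ref{sec:pbw}. The invariants are recalled in \S\ref{sec:invariants}.

Section~\ref{sec:km} brings in Kac--Moody algebras. Acyclic quivers are treated in \S\ref{sec:acyclic}, and general quivers are related to them in \S\ref{sec:localization}.

Section~\ref{sec:borcherds} contains the main theorem. We find a presentation in \S\ref{sec:presentation} and identify its generators in \S\ref{sec:simple}. The result for sheaves is in \S\ref{sec:sheaves}, and can be read on its own.

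\section{The K-Hall algebra}\label{sec:hall}

\subsection{Functionals}\label{sec:functionals}

\subsubsection{}

All varieties are complex. Let $\sT$ be a torus with character group $\Gamma$, written multiplicatively, and let $\bF$ be the fraction field of $\bZ[\Gamma]$. The K-theoretic Euler class $\se$ is multiplicative, with $\se(\cL)=1-\cL^\vee$ for a line bundle $\cL$.

Fix a finite set $I$. For $\alpha\in\bN^I$, put $|\alpha|=\sum_i\alpha_i$ and $G_\alpha=\prod_i\GL(\alpha_i)$, with Weyl group $S_\alpha$. Let
\[ L_\alpha\coloneqq\bF[x_{i,a}^{\pm1} : i\in I,\ 1\le a\le\alpha_i],\qquad R_\alpha\coloneqq L_\alpha^{S_\alpha}, \]
graded by total degree. So $R_\alpha$ is the representation ring of $G_\alpha$ over $\bF$, and $\cV_i(x)=\sum_a x_{i,a}$ are the tautological classes. Given a matrix $(c_{ij})$ over $\bZ[\Gamma]$, set
\[ \cE(x,y)\coloneqq\sum_{i,j}c_{ij}\,\cV_i(x)^\vee\,\cV_j(y),\qquad \theta(x,y)\coloneqq\se\big(\cE(x,y)+\cE(y,x)\big). \]

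For a quiver whose arrows have weights $t_a\in\Gamma$, we take $c_{ij}=\delta_{ij}-\sum_{a\colon i\to j}t_a$. Then $\cE$ is the class of $\RHom$, and its rank $\chi(\alpha,\beta)$ is the Euler form. Put $(\alpha,\beta)=\chi(\alpha,\beta)+\chi(\beta,\alpha)$. Relations and higher syzygies would contribute further terms to $c_{ij}$. Until \S\ref{sec:invariants} the matrix is arbitrary.

\subsubsection{}

\begin{definition}
Let $\bH_\alpha$ be the space of $\bF$-linear functionals on $R_\alpha$ which vanish in all non-zero degrees. For $u\in\bH_\alpha$, $v\in\bH_\beta$ and $f\in R_{\alpha+\beta}$, let
\[ (u*v)(f)\coloneqq(u\otimes v)\big(f(x,y)\,\theta(x,y)_-\big), \]
where $\theta_-$ is the Laurent expansion in the small ratios $y/x$.
\end{definition}

Only finitely many terms of $f\theta_-$ have degree zero in $x$, so this makes sense. The product on $\bH=\bigoplus_\alpha\bH_\alpha$ is associative, because any bracketing of $u_1*\cdots*u_n$ gives
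\begin{equation}\label{eq:product}
f\mapsto(u_1\otimes\cdots\otimes u_n)\Big(f\prod_{k<l}\theta(x_k,x_l)_-\Big).
\end{equation}
For trivial $\sT$ this is the K-Hall product of \cite{KM25}.

\subsubsection{}

\begin{definition}
A \emph{cluster} is a point $p$ of $\operatorname{Spec}L_\alpha$, for some $\alpha\ne0$, whose coordinates lie in $\Gamma$. Two clusters are \emph{equivalent} if they differ by an element of $S_\alpha$ and an overall scaling by $\Gamma$. Let $\fg_p\subset\bH_\alpha$ consist of the functionals
\[ f\mapsto(Df_0)(p), \]
where $f_0$ is the degree zero part of $f$ and $D$ is a polynomial over $\bF$ in the operators $x_{i,a}\,\partial/\partial x_{i,a}$. This space depends only on the equivalence class of $p$. Elements of $\fg\coloneqq\sum_p\fg_p$ are called \emph{regular}.
\end{definition}

Let $\phi,\psi$ be given by $(D,p)$ and $(D',p')$, and let $f$ have degree zero. Apply $D\otimes D'$ to $f(zx,y)\theta(zx,y)$ and evaluate at $(p,p')$. The result is a rational function $\rho(z)$ with poles in $\Gamma\cup\{0,\infty\}$. The numbers $(\phi*\psi)(f)$ and $(\psi*\phi)(f)$ are the constant terms of its expansions at $\infty$ and at $0$. Hence
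\begin{equation}\label{eq:bracket}
[\phi,\psi](f)=\sum_{\gamma\in\Gamma}\Res_{z=\gamma}\rho(z)\frac{dz}{z}.
\end{equation}
So $\fg$ is a Lie subalgebra of $\bH$. By Riemann--Roch, the concrete K-homology classes of \cite[\S2.2]{Liu22} induce regular functionals, and \eqref{eq:bracket} is the bracket of \cite[\S3.3]{Liu22}.

\subsubsection{}

\begin{lemma}\label{lem:separate}
Let $p$ be a cluster, and let $h\in L_\alpha$ have degree zero and be invariant under the stabilizer of $p$ in $S_\alpha$. There is $f\in R_\alpha$ of degree zero which agrees with $h$ to any given order at $p$, and vanishes to that order at any finitely many clusters not equivalent to $p$.

In particular, $\fg$ is the direct sum of the $\fg_p$ over equivalence classes.
\end{lemma}

\begin{proof}
Consider the orbits, under overall scaling by $\bG_m$, of all permutations of the given clusters. They are closed. If $cp=\sigma p$ with $\sigma\in S_\alpha$, then $c\in\Gamma$ and $c^{|\alpha|}=1$, so $c=1$. Hence the orbit of $p$ contains none of the other points.

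By the Chinese remainder theorem, there is $b\in L_\alpha$ which agrees with $h$ to high order along this orbit, and vanishes to high order along the others. The ideals involved are homogeneous, so we may take $b$ of degree zero. Let $f$ be $\sum_{\sigma\in S_\alpha}\sigma b$, divided by the order of the stabilizer.
\end{proof}

\subsection{Enveloping algebras}\label{sec:pbw}

\subsubsection{}

\begin{theorem}\label{thm:pbw}
The homomorphism $U(\fg)\to\bH$ is injective.
\end{theorem}

The idea is that a product of $\ell$ regular functionals is supported on a subvariety of dimension $\ell$, and that the order of the factors is invisible at its generic point.

\begin{proof}
Choose one cluster in each class, order these clusters, and choose an ordered basis of $\fg=\bigoplus\fg_p$ compatible with this order. The \emph{type} of an ordered monomial is its list of clusters. Suppose that a non-trivial combination $u$ of ordered monomials vanishes in $\bH_\alpha$. Let $P=(p_1,\dots,p_\ell)$ be a longest type occurring in $u$.

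For a type $P'=(p'_1,\dots,p'_m)$, let $J_{P'}\subset L_\alpha$ be the prime ideal of
\[ Y_{P'}\coloneqq\{(z_1p'_1,\dots,z_mp'_m):z_k\in\bG_m\}. \]
By \eqref{eq:product}, the part of $u$ of type $P'$ has the form $f\mapsto\Phi_{P'}(f\prod\theta_-)$. Here $\Phi_{P'}\colon L_\alpha\to\bF$ is invariant under $\bG_m^m$ and kills $J_{P'}^N$ for some $N$. We fix one $N$ for all types that occur.

At the generic point of $Y_P$ the coordinates fall into exactly $\ell$ cosets of $\Gamma$, and these recover $P$. So $Y_P\subset\sigma Y_{P'}$, for an occurring type $P'$ and $\sigma\in S_\alpha$, only if $P'=P$ and $\sigma\in H$. Here $H$ is the group generated by the stabilizers of the $p_k$ and the permutations of blocks with equal $p_k$. Therefore we can choose an $H$-invariant $b\notin J_P$ which lies in $\sigma(J_{P'})^N$ for all other pairs $(\sigma,P')$.

For the type $P$, the function $\prod_{k<l}\theta(x_k,x_l)$ is $H$-invariant, and each of its binomial factors involves two different blocks. So it equals $n/d$, with $n$ and $d$ both $H$-invariant and outside $J_P$.

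For $h\in L_\alpha$ put $f=\sum_{\sigma\in S_\alpha}\sigma(bdh)$. Then $f\in J_{P'}^N$ for $P'\ne P$, and $f\equiv bd\sum_{\sigma\in H}\sigma h$ modulo $J_P^N$. Thus
\[ 0=u(f)=\bar\Phi(bnh),\qquad\bar\Phi\coloneqq\sum_{\sigma\in H}\Phi_P\circ\sigma. \]
The largest ideal contained in $\ker\bar\Phi$ is $\bZ^\ell$-graded, because $\bar\Phi$ is $\bG_m^\ell$-invariant. It contains $J_P^N$ and $bn$, so it contains a homogeneous element outside $J_P$. Such an element is invertible modulo $J_P$. Hence $\bar\Phi=0$.

On functions symmetric in each block, however, $\bar\Phi$ is a positive multiple of the symmetrization of the type $P$ part of $u$, viewed in $\fg_{p_1}\otimes\cdots\otimes\fg_{p_\ell}$. This is non-zero, since ordered monomials form a basis of $\Sym^\ell\fg$.
\end{proof}

\subsection{Semistable invariants}\label{sec:invariants}

\subsubsection{}\label{sec:assumption}

From now on $Q$ is a finite quiver, and we assume:
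\begin{center}
some cocharacter $\lambda$ of $\sT$ is positive on the weight of every oriented cycle.
\end{center}
This holds if $Q$ is acyclic and $\sT$ is trivial. It holds for every $Q$ if $\sT$ contains the simultaneous scaling of all arrows.

Let $X_\alpha=\bigoplus_{a\colon i\to j}t_a\Hom(\bC^{\alpha_i},\bC^{\alpha_j})$ and $\fM_\alpha=[X_\alpha/G_\alpha]$. A \emph{stability condition} is a function $\tau(\alpha)=\sum a_i\alpha_i/\sum b_i\alpha_i$, with real coefficients and all $b_i>0$. For $\tau=0$, every representation is semistable and the stable ones are the simple ones.

The moduli space $M_\alpha(\tau)$ of semistable representations is projective over the affine quotient $X_\alpha/\!\!/G_\alpha$ \cite{Kin94}, which $\lambda$ contracts to a point. So the equivariant Euler characteristic of a coherent sheaf on $M_\alpha(\tau)$ is the expansion of an element of $\bF$. This defines
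\[ \delta_\alpha(\tau)\coloneqq\chi(\fM_\alpha^\sst(\tau),-)\in\bH_\alpha. \]

\subsubsection{}

\begin{definition}
In the completion of $\bH$, put
\[ g_\mu(\tau)\coloneqq1+\sum_{\tau(\alpha)=\mu}\delta_\alpha(\tau),\qquad\sum_{\tau(\alpha)=\mu}\sZ_\alpha(\tau)\coloneqq\log g_\mu(\tau). \]
Write $g\coloneqq g_0(0)$.
\end{definition}

If $\fM^\sst_\alpha(\tau)$ is empty then $\sZ_\alpha(\tau)=0$, because a direct sum of semistable objects of equal slope is semistable.

The non-abelian localization formula of Teleman and Woodward \cite{TW09}, applied to the Harder--Narasimhan stratification as in \cite{KM25}, reads
\begin{equation}\label{eq:HN}
g=\prod_{\mu\text{ decreasing}}g_\mu(\tau).
\end{equation}
Indeed, the local cohomology along a stratum is filtered, and its associated graded is given by the expansion $\prod\theta_-$ over the product of the semistable stacks. The filtration is $\sT$-equivariant, and only finitely many of its terms contribute invariants.

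A factorization of $g$ by decreasing slopes is unique. So if $\tau'$ is a small perturbation of $\tau$, then in any given bounded range of dimension vectors, $g_\mu(\tau)$ is the ordered product of the $g_{\mu'}(\tau')$ with $\mu'$ close to $\mu$.

\subsubsection{}

Let $w\in\bN^I$ and $w(\alpha)=\sum w_i\alpha_i$. Let $P^w_\alpha$ be the moduli space of pairs $(E,v)$ with $E$ semistable of class $\alpha$ and $v\in\bigoplus_iE_i^{\oplus w_i}$, such that $v\neq0$ and $v$ lies in no proper subrepresentation of slope $\tau(\alpha)$. It is smooth. Let $\cQ$ be the quotient of $\bigoplus_i\cV_i^{\oplus w_i}$ by the line spanned by $v$.

\begin{lemma}\label{lem:pairs}
For every $w$,
\begin{equation}\label{eq:pairs}
\chi\big(P^w_\alpha,\se(\cQ)\otimes-\big)=\sum_{\substack{\alpha=\alpha_1+\cdots+\alpha_n\\ \tau(\alpha_k)=\tau(\alpha)}}\frac{w(\alpha_1)}{n!}\big[\sZ_{\alpha_n}(\tau),[\cdots[\sZ_{\alpha_2}(\tau),\sZ_{\alpha_1}(\tau)]\cdots]\big]
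\end{equation}
as functionals on elements of degree zero.
\end{lemma}

For $w=(1,\dots,1)$ this is the recursion which defines the invariants of \cite[\S4.2]{Liu22}. So the $\sZ_\alpha(\tau)$ are Liu's invariants. They are regular by induction, because the left hand side is regular by torus localization.

The lemma is essentially \cite[Theorem 6.6]{KM25}. We include a proof because we need it equivariantly, and with some $w_i$ equal to zero.

\begin{proof}
Add a vertex $\infty$, with variable $y$ and with $w_i$ arrows to each $i$. Let $e_\infty$ be the functional of its simple representation, and put $\mu=\tau(\alpha)$.

If $\infty$ is given slope $\mu$, then $(E,v)$ is semistable exactly when $E$ is. These pairs form a vector bundle over $\fM^\sst(\tau)\times B\bG_m$, so they contribute $g_\mu*e_\infty$. Raising the slope of $\infty$ slightly factorizes this as $p*g_\mu$, where $p=e_\infty+\sum_\alpha\chi(P^w_\alpha,-)$. So
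\[ p=\exp(\ad\log g_\mu)\,e_\infty. \]

Let $W=\sum w_i\cV_i/y$, and put $c(W)=-\frac{d}{ds}\wedge^\bullet_{-s}(W^\vee)\big|_{s=1}$. Then
\[ c(W'+W'')=c(W')\,\se(W'')+\se(W')\,c(W''). \]
For a functional $u$ of dimension one at $\infty$, set $(\pi u)(f)=u(c(W)f)$ for $f\in R_\alpha$. On $P^w_\alpha$ we have $W=1+\cQ$, so $\pi$ sends $\chi(P^w_\alpha,-)$ to the left hand side of \eqref{eq:pairs}.

Call $u$ \emph{framed} if it kills all multiples of $\se(W)$. Let $\phi\in\bH_\beta$, with variables $x$. The new arrows multiply the kernel between $\phi$ and $u$ by $1/\se(W(x))$. It follows that if $u$ is framed, then $[\phi,u]$ is framed and $\pi[\phi,u]=[\phi,\pi u]$.

Finally, $[\phi,e_\infty]$ is framed. The function $c(W)/\se(W)$ is a sum of $w(\beta)$ terms of the form $(y/x)/(1-y/x)$. The constant terms of the two expansions of each of these differ by $1$. So $\pi[\phi,e_\infty]=w(\beta)\phi$. Now apply $\pi$ to $p-e_\infty$.
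\end{proof}

\section{Kac--Moody algebras}\label{sec:km}

\subsection{Acyclic quivers}\label{sec:acyclic}

\subsubsection{}

In this subsection $Q$ is acyclic and $\sT$ is trivial. Let $\epsilon_i$ be the basis vectors of $\bZ^I$. Let $\fn$ be the positive part of the Kac--Moody algebra over $\bQ$ with Cartan matrix $(\epsilon_i,\epsilon_j)$ and generators $e_i$. Kostant's form $U_\bZ(\fn)$ is the subring generated by the divided powers $e_i^{(n)}=e_i^n/n!$.

\begin{theorem}\label{thm:kostant}
The assignment $e_i\mapsto\delta_{\epsilon_i}$ embeds $U(\fn)$ in $\bH$. Under this embedding:
\begin{enumerate}
\item for every $\tau$, the $\delta_\alpha(\tau)$ generate the ring $U_\bZ(\fn)$, and the $\sZ_\alpha(\tau)$ generate the Lie algebra $\fn$;
\item an element of $U(\fn)_\alpha$ lies in $U_\bZ(\fn)$ if and only if it takes integer values on all representations of $G_\alpha$.
\end{enumerate}
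\end{theorem}

In particular, an integral combination of products of $\delta$-invariants has all its values divisible by $m$ only if it is divisible by $m$ in $U_\bZ(\fn)$. The proof takes up the rest of this subsection.

\subsubsection{}\label{sec:serre}

We first construct the map. Let $i\ne j$ be joined by $a$ arrows, and put $n=a+1$. Then $(\ad\delta_{\epsilon_i})^n\delta_{\epsilon_j}$ is given by the residue at $x_1=\cdots=x_n=y$ against
\[ \prod_{b\ne c}(1-x_b/x_c)\prod_b\big(1-(x_b/y)^{\pm1}\big)^{-a}. \]
The residue sees only Taylor coefficients of total order at most $n(a-1)$, while the first product vanishes to order $na$. So the Serre relations hold, and we get a homomorphism $U(\fn)\to\bH$.

By the Weyl integration formula, $e_i^{(n)}$ maps to $\chi(B\GL(n),-)=\delta_{n\epsilon_i}(\tau)$. Order $I$ so that the target of each arrow precedes its source. Then \eqref{eq:product} gives
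\begin{equation}\label{eq:coxeter}
g=\prod_{i\in I}\exp(e_i).
\end{equation}
Equation \eqref{eq:HN} can be solved recursively over $\bZ$ for the $\delta_\alpha(\tau)$, so they generate the image of $U_\bZ(\fn)$. Also, the right hand side of \eqref{eq:coxeter} factorizes by slopes inside the pro-unipotent group of $\fn$. By uniqueness, $\sZ_\alpha(\tau)$ lies in the image of $\fn$.

Everything now follows from one claim: \emph{for each prime $\ell$, the map from $U_\bZ(\fn)_\alpha/\ell$ to $\bZ/\ell$-valued functionals on representations of $G_\alpha$ is injective.}

\subsubsection{}

Write $G=G_\alpha$ and $X=X_\alpha$, and let $V$ be the underlying graded vector space. Let $\Lambda\subset X\oplus X^\vee$ be Lusztig's variety of nilpotent modules over the preprojective algebra. It has $\dim U(\fn)_\alpha$ irreducible components \cite{KS97}.

Fix a sequence $i_1,i_2,\dots$ in which every vertex occurs infinitely often. A \emph{word} is a sequence $\mathbf n=(n_1,n_2,\dots)$ in $\bN$ with $\sum n_k\epsilon_{i_k}=\alpha$. We order words lexicographically, and put $e_{\mathbf n}=e_{i_1}^{(n_1)}e_{i_2}^{(n_2)}\cdots$.

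Choose a flag $V^1\subset V^2\subset\cdots$ with $V^k/V^{k-1}$ of dimension $n_k\epsilon_{i_k}$. Let $P\subset G$ be its stabilizer, and $\fu$ the nilradical of the Lie algebra of $P$. Let $Y_{\mathbf n}\subset X\oplus X^\vee$ be the subspace which preserves the flag. As there are no loops, the moment map sends $Y_{\mathbf n}$ to $\fu$. Let $\Lambda_{\mathbf n}\subset G\times_PY_{\mathbf n}$ be its zero locus.

\begin{lemma}\label{lem:complex}
There is a bounded complex $\cG_{\mathbf n}$ of $G$-equivariant coherent sheaves on $X\oplus X^\vee$, supported on $\Lambda$, such that
\[ e_{\mathbf n}(f)=\pm\chi\big([X\oplus X^\vee/G],\cG_{\mathbf n}\otimes f\big). \]
Moreover, there are distinct words $\mathbf n(C)$, indexed by the components $C$ of $\Lambda$, such that the generic multiplicity of $\cG_{\mathbf n(C)}$ along $C'$ is $1$ if $C'=C$, and $0$ if $\mathbf n(C')<\mathbf n(C)$.
\end{lemma}

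\begin{proof}
As a module for the Levi subgroup of $P$, write $X=X_+\oplus X_-$, where $X_+$ preserves the flag. Then $Y_{\mathbf n}=X_+\oplus X_-^\vee$, and
\[ \prod_{k<l}\theta(x_k,x_l)=\frac{\se(\fu)\,\se(\fu^\vee)}{\se(X_+)\,\se(X_-)}=\pm\psi\,\frac{\se(\fu)^2}{\se(Y_{\mathbf n})},\qquad\psi\coloneqq\det\fu\otimes\det X_-. \]
The expansion of $1/\se(Y_{\mathbf n})$ in \eqref{eq:product} is the ring of functions on $Y_{\mathbf n}$. One factor $\se(\fu)$ converts Levi invariants into $P$-cohomology. The other is the class of the Koszul complex of $\Lambda_{\mathbf n}$. So we let $\cG_{\mathbf n}$ be the pushforward of this Koszul complex, twisted by $\psi$, along the proper map $G\times_PY_{\mathbf n}\to X\oplus X^\vee$.

Every $M\in\Lambda$ has a \emph{socle flag}, in which $V^k/V^{k-1}$ is the part of the socle of $M/V^{k-1}$ at the vertex $i_k$. Let $\mathbf n(M)$ be its word. If $M$ preserves a flag with word $\mathbf n$, then $\mathbf n\le\mathbf n(M)$, with equality only for the socle flag.

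Let $U_{\mathbf n}\subset\Lambda_{\mathbf n}$ be the locus of socle flags. It is the open set on which, for each $k$, the outgoing arrows define an injection
\[ \mathrm{out}_k\colon(V/V^k)_{i_k}\to\bigoplus_{i_k\to j}(V/V^k)_j. \]
Here the sum is over arrows of the doubled quiver. The components $\eta_k\colon\bigoplus(V/V^k)_j\to V^k/V^{k-1}$ of the incoming arrows are coordinates on $Y_{\mathbf n}$. The map $\mathrm{out}_k$ involves only the $\eta_l$ with $l>k$. With suitable signs, the moment map equations are $\eta_k\circ\mathrm{out}_k=0$. On $U_{\mathbf n}$ these are linear equations of full rank in $\eta_k$.

So $U_{\mathbf n}$ is cut out transversally. If non-empty, it is irreducible of dimension $\dim Y_{\mathbf n}=\dim X$. The $U_{\mathbf n}$ map injectively to $\Lambda$, and their images partition it. Hence each component $C$ is birational to a unique $U_{\mathbf n(C)}$, and the multiplicities are as stated.
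\end{proof}

\subsubsection{}

\begin{proof}[Proof of Theorem~\ref{thm:kostant}]
The group $U_\bZ(\fn)_\alpha$ is free, of rank equal to the number of components of $\Lambda$. So it suffices to show that the functionals $e_{\mathbf n(C)}$ are independent modulo $\ell$. Suppose that all values of $u=\sum a_Ce_{\mathbf n(C)}$ are divisible by $\ell$. Put $\cG=\sum\pm a_C[\cG_{\mathbf n(C)}]$, with the signs of Lemma~\ref{lem:complex}.

Let $W$ be a second copy of $V$, with trivial $G$-action. Let $\fL$ be the quotient by $G$ of the locus in $\Lambda\times\Hom(W,V)$ where $W$ generates the module. Its components correspond to those of $\Lambda$, and all have the same dimension $d$. We use two known facts.
\begin{itemize}
\item The variety $\fL$ is projective, and its inclusion in the smooth Nakajima quiver variety is a homotopy equivalence \cite[\S5]{Nak94}.
\item The integral cohomology ring of a smooth Nakajima quiver variety is generated by the Chern classes of the tautological bundles \cite{MN18}.
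\end{itemize}

The line bundle $\det\cV=\bigotimes_i\det\cV_i$ is ample on $\fL$. By Serre's theorem, for any virtual representation $f$ and $N\gg0$,
\[ \chi\big(\fL,\cG\otimes f\otimes(\det\cV)^N\big)=u\big(f\otimes(\det\cV)^N\otimes\Sym\Hom(W,V)^\vee\big). \]
Only finitely many symmetric powers contribute on the right, so this number is divisible by $\ell$.

Take $f$ to be a monomial of weighted degree $d$ in the classes $\gamma^k(\cV_i-\alpha_i)$, where $\gamma^k$ are Grothendieck's operations. By Riemann--Roch, the left hand side is then the corresponding Chern number of the $d$-dimensional cycle of $\cG$. By the two facts above, these Chern monomials span $H^{2d}(\fL,\bZ)$. So the cycle is divisible by $\ell$ in $H_{2d}(\fL,\bZ)$, which is free on the components. By the triangularity in Lemma~\ref{lem:complex}, every $a_C$ is divisible by $\ell$.
\end{proof}

\subsection{Localization}\label{sec:localization}

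\subsubsection{}

Return to a general $Q$ and $\sT$ as in \S\ref{sec:assumption}. The \emph{covering quiver} $\tilde Q$ has vertices $I\times\Gamma$, and an arrow $(i,\gamma)\to(j,\gamma t_a^{-1})$ for each $a\colon i\to j$. It is locally finite and acyclic, and $\Gamma$ acts freely on it. Its representations are the $\sT$-equivariant representations of $Q$. For fine moduli spaces, its role in localization is explained in \cite{Wei13}.

A dimension vector $\tilde\alpha$ of $\tilde Q$ has finite support, and it projects to a dimension vector $\alpha$ of $Q$. We pull back $\tau$ along this projection, and apply \S\ref{sec:acyclic} to the finite subquivers of $\tilde Q$. This gives Lie algebras $\tilde\fn\subset\tilde\fg$ over $\bQ$, and invariants $\sZ_{\tilde\alpha}(\tau)\in\tilde\fn$.

Functionals with distant supports commute. So the coinvariants $\tilde\fg_\Gamma$ form a Lie algebra under
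\[ [\phi,\psi]\coloneqq\sum_{\gamma\in\Gamma}[\gamma\phi,\psi], \]
as in \cite{GK98}. Let $\fN\coloneqq\tilde\fn_\Gamma$. It is graded by $\bN^I$. Its graded pieces are finite-dimensional, because roots have connected support.

\subsubsection{}

\begin{definition}
For $f\in R_\alpha$, let $f|_{\tilde\alpha}$ be the result of substituting $\cV_i=\sum_\gamma\gamma\,\cV_{i,\gamma}$. The $\sT$-fixed part of $\cE(x,x)|_{\tilde\alpha}$ is the class $\cE$ for $\tilde Q$. Denote the moving part by $-N_{\tilde\alpha}$. For $\phi\in\tilde\fg_{\tilde\alpha}$, let
\[ (\loc\phi)(f)\coloneqq\phi\left(\frac{f|_{\tilde\alpha}}{\se(N_{\tilde\alpha})}\right). \]
\end{definition}

This makes sense because $\phi$ depends on a finite jet at the point $x=1$, where $\se(N_{\tilde\alpha})$ is invertible over $\bF$.

\subsubsection{}

\begin{theorem}\label{thm:loc}
The map $\loc$ is an isomorphism of Lie algebras $\tilde\fg_\Gamma\otimes_\bQ\bF\to\fg$, and
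\[ \sZ_\alpha(\tau)=\sum_{\tilde\alpha\mapsto\alpha\ \mathrm{mod}\ \Gamma}\loc\sZ_{\tilde\alpha}(\tau). \]
\end{theorem}

\begin{proof}
Translating $\tilde\alpha$ by $\gamma$ scales all variables by $\gamma$. This does not affect functions of degree zero, so $\loc$ descends to coinvariants. The $\Gamma$-orbits of dimension vectors $\tilde\alpha$ are the equivalence classes of clusters $p$. By the Leibniz rule, $\loc$ maps $\tilde\fg_{\tilde\alpha}\otimes\bF$ onto $\fg_p$. It is injective by Lemma~\ref{lem:separate}.

Let $\phi,\psi$ have degrees $\tilde\alpha,\tilde\beta$. In the term of \eqref{eq:bracket} for $[\loc\phi,\loc\psi]$ indexed by $\gamma$, substitute $z=\gamma z'$. Splitting $\cE$ into fixed and moving parts gives
\[ \frac{\theta(\gamma z'x,y)|_{\tilde\alpha,\tilde\beta}}{\se(N_{\tilde\alpha})\,\se(N_{\tilde\beta})}=\frac{\tilde\theta(z'x,y)}{\se(N_{\gamma\tilde\alpha+\tilde\beta})(z'x,y)}, \]
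where $\tilde\theta$ is the kernel for $\tilde Q$ between $\gamma\tilde\alpha$ and $\tilde\beta$. The residue at $z'=1$ is therefore $\loc[\gamma\phi,\psi]$. So $\loc$ respects brackets.

Now apply torus localization to $P^w_\alpha$, with $w=(1,\dots,1)$. A fixed pair $(E,v)$ has a unique $\Gamma$-grading in which $v$ has trivial weight. Its stability can be tested on graded subrepresentations. Indeed, both the maximal destabilizing subobject and the smallest subobject of slope $\tau(\alpha)$ containing $v$ are unique, hence graded. So the fixed locus is $\bigsqcup_{\tilde\alpha\mapsto\alpha}P^{\tilde w}_{\tilde\alpha}$, where $\tilde w$ is the indicator function of $I\times\{1\}$.

The normal bundle is $N_{\tilde\alpha}$ plus the moving part of $\cQ$. The latter cancels against the moving part of $\se(\cQ)$. By Lemma~\ref{lem:pairs} for $\tilde Q$, the left hand side of \eqref{eq:pairs} therefore equals
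\[ \sum_{\tilde\alpha_1,\dots,\tilde\alpha_n}\frac{\tilde w(\tilde\alpha_1)}{n!}\loc\big[\sZ_{\tilde\alpha_n}(\tau),[\cdots[\sZ_{\tilde\alpha_2}(\tau),\sZ_{\tilde\alpha_1}(\tau)]\cdots]\big]. \]
The sum is over sequences of slope $\tau(\alpha)$ whose total projects to $\alpha$. It is finite, since the total must be a root whose support meets $I\times\{1\}$.

Group the terms into orbits under simultaneous translation, and use $\sum_\gamma\tilde w(\gamma\tilde\alpha_1)=w(\alpha_1)$. We obtain the right hand side of \eqref{eq:pairs}, with each $\sZ_\beta(\tau)$ replaced by $\sum_{\tilde\beta\bmod\Gamma}\loc\sZ_{\tilde\beta}(\tau)$. The recursion has a unique solution.
\end{proof}

\subsubsection{}

\begin{example}
Let $Q$ have one vertex and one loop, of weight $t^{-1}$. Directly from the definition,
\[ \sZ_2(0)(1)=\frac{1}{(1-t)(1-t^2)}-\frac{1}{2t(1-t)^2}=\frac{-1}{2t(1-t^2)}. \]
The covering quiver has type $A_\infty$. It has one orbit of roots of height two, with invariant $\frac12[\mathrm{pt}]$ and with $N=t^{-2}+t^{-1}-t$. The value $1/(2\se(N))$ agrees with the above.
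\end{example}

\section{Borcherds algebras}\label{sec:borcherds}

\subsection{The presentation}\label{sec:presentation}

\subsubsection{}

Fix $\tau$ and $\mu$, and drop $\tau$ from the notation where possible. Call $\alpha$ \emph{stable} if it is the dimension vector of a stable representation of slope $\mu$. Let $\Sigma_\mu$ consist of the stable $\alpha$, and the positive multiples of the stable $\alpha$ with $(\alpha,\alpha)=0$.

\begin{theorem}\label{thm:main}
Let $Q$ be a finite quiver with a torus action as in \S\ref{sec:assumption}. Let $\fa$ be the Lie algebra over $\bQ$ generated by the $\sZ_\alpha(\tau)$ with $\tau(\alpha)=\mu$.
\begin{enumerate}
\item The invariant $\sZ_\alpha(\tau)$ lies outside $[\fa,\fa]$ if and only if $\alpha\in\Sigma_\mu$.
\item There are elements $E_\alpha\in\sZ_\alpha(\tau)+[\fa,\fa]$ of degree $\alpha$, for $\alpha\in\Sigma_\mu$, which generate $\fa$ with defining relations \eqref{eq:serre}.
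\item The $\bQ$-algebra generated by the $\delta_\alpha(\tau)$ with $\tau(\alpha)=\mu$ is $U(\fa)$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:loc} we may regard $\fa$ as a subalgebra of $\fN$, and $\fa\otimes_\bQ\bF\to\fg$ is injective. So (iii) follows from Theorem~\ref{thm:pbw}. In this subsection we deduce (ii) from (i). Part (i) is proved in \S\ref{sec:simple}.

\subsubsection{}

\begin{example}
Let $\tau=0$. By \eqref{eq:HN}, $\fa$ then contains the invariants of every stability condition. For an acyclic quiver it is $\fn$. For one vertex with one loop it is abelian, with basis $\sZ_1,\sZ_2,\dots$. For one vertex with at least two loops it is the free Lie algebra on $\sZ_1,\sZ_2,\dots$.

For the Kronecker quiver with at least three arrows and its non-trivial stability condition, the invariants $\sZ_{(n,n)}$ generate a free Lie algebra.
\end{example}

\subsubsection{}

Let $\tilde\fG$ be the derived Kac--Moody algebra of $\tilde Q$, and let $x\mapsto x^*$ be the anti-involution which exchanges the Chevalley generators. Using the invariant form, $\langle x,y\rangle\coloneqq(x,y^*)$ is positive definite on each root space \cite[Theorem 11.7]{Kac90}.

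Pass to $\Gamma$-coinvariants, summing over translates in both the bracket and the form. Adjoin the space $\fd$ spanned by the derivations $d_i$, which act in degree $\alpha$ by $\alpha_i$. The result is a $\bZ^I$-graded Lie algebra
\[ \fG=\fN^*\oplus\fh\oplus\fN. \]
Every non-zero degree of $\fG$ is positive or negative, because this holds for roots of $\tilde Q$. The form $\langle-,-\rangle$ is positive definite on $\fN$, and $\ad x^*$ is adjoint to $\ad x$. For $x,y\in\fN_\alpha$ we have $[x,y^*]=\langle x,y\rangle h_\alpha$, where $h_\alpha\in\fh$ acts in degree $\beta$ by $(\alpha,\beta)$.

Put $\fb=\fN^*\oplus\fh$. We complete $\fN$ by the height $|\alpha|$, and view $g$ and the $g_\mu$ as elements of its exponential group. The main point is to show that $\fa^*\oplus\fh\oplus\fa$ is closed under the bracket.

\subsubsection{}

\begin{lemma}\label{lem:coxeter}
For every $y\in\fN^*$ there is $d\in\fd$ such that $\Ad(g^{-1})(y-d)\in\fb$.
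\end{lemma}

This is an infinitesimal form of the familiar fact that the Schubert variety of a Coxeter element is toric.

\begin{proof}
First work in a finite full subquiver of $\tilde Q$. Let $\tilde\fb$ be the negative Borel subalgebra, and let $d_v$ be the derivation which counts the vertex $v$. Let $c$ be a product of elements $\exp(e_v)$ for distinct vertices $v$. For each of these vertices put
\[ \xi_v(c)\coloneqq\Ad(c^{-1})d_v-d_v=e_v+(\text{terms of greater height}). \]
We claim that $\Ad(c^{-1})\tilde\fb\subset\tilde\fb+\sum_v\bQ\,\xi_v(c)$.

Write $c=\exp(e_1)c'$. Since $\tilde\fb+\bQ e_1$ is a subalgebra, it contains $\Ad(\exp(-e_1))\tilde\fb$. As $c'$ commutes with $d_1$, we have $\Ad(c'^{-1})e_1=\xi_1(c)$. As $e_1$ commutes with $d_v$ for $v\ne1$, we have $\xi_v(c')=\xi_v(c)$. The claim follows by induction on the number of factors.

Now let $\tilde g=\exp\sum_{\tilde\alpha}\sZ_{\tilde\alpha}(0)$, and let $\tilde y$ be a negative root vector. By \eqref{eq:coxeter}, the claim applies to the restriction of $\tilde g$ to each finite full subquiver. So the positive part of $\Ad(\tilde g^{-1})\tilde y$ is $\sum_va_v\xi_v(\tilde g)$, where $a_v$ is its coefficient of $e_v$. This coefficient vanishes unless $v$ lies in or next to the support of $\tilde y$, so the sum is finite.

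Projection to coinvariants intertwines $\Ad(\tilde g^{-1})$ with $\Ad(g^{-1})$. It sends $\xi_{(i,\gamma)}(\tilde g)$ to $\Ad(g^{-1})d_i-d_i$. Hence $d=\sum_{i,\gamma}a_{(i,\gamma)}d_i$ works for the image of $\tilde y$.
\end{proof}

\subsubsection{}

Let $\vartheta(\alpha)=\sum(a_i-\mu b_i)\alpha_i$. For $\alpha>0$ it has the sign of $\tau(\alpha)-\mu$.

\begin{lemma}\label{lem:slope}
Let $y\in\fN^*$ have degree in $\ker\vartheta$. There is $d\in\fd$ such that $\Ad(g_\mu^{-1})(y-d)\in\fb$.
\end{lemma}

\begin{proof}
Write \eqref{eq:HN} as $g=g_>\,g_\mu\,g_<$. Let $\fu$ be the completed span of the $\fN_\alpha$ with $\vartheta(\alpha)>0$. It is preserved by $g_>$ and $g_\mu$.

Let $y_1$ be the component of $\Ad(g_>)y$ in $\fN^*$. Then $\Ad(g_>)y-y_1\in\fu$, and so $\Ad(g_>^{-1})y_1\in y+\fu$. By Lemma~\ref{lem:coxeter} there is $d$ with $b\coloneqq\Ad(g^{-1})(y_1-d)\in\fb$. Thus
\[ \Ad(g_<)\,b\in\Ad(g_\mu^{-1})(y-d)+\fu. \]
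The right hand side has no component in $\fb$ with $\vartheta>0$. The element $b$ is a finite sum, and $\Ad(g_<)$ leaves unchanged its components with maximal $\vartheta$. So all components of $b$ have $\vartheta\le0$. Now compare the components with $\vartheta=0$.
\end{proof}

\subsubsection{}

\begin{proposition}\label{prop:closed}
The subspace $\fa^*\oplus\fh\oplus\fa$ is a Lie subalgebra of $\fG$.
\end{proposition}

\begin{proof}
Let $\mathfrak m$ be the sum of $\fa$ and the part of $\fb$ with $\vartheta=0$. We show, by induction on $|\alpha|$, that $\ad\sZ_\alpha$ preserves $\mathfrak m$. It clearly preserves $\fh+\fa$.

Let $y\in\mathfrak m$ have degree $-\beta<0$. For $d\in\fd$, all components of $\Ad(g_\mu^{-1})d$ lie in $\fh+\fa$. So Lemma~\ref{lem:slope} shows that all components of $\Ad(g_\mu^{-1})y$ lie in $\mathfrak m$. The component of degree $\alpha-\beta$ is $-[\sZ_\alpha,y]$ plus iterated brackets of $y$ with smaller invariants. This completes the induction.

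So $[\fa,\fa^*]\subset\fb+\fa$. Applying $*$ gives $[\fa,\fa^*]\subset\fa^*+\fh+\fN$. Intersect the two.
\end{proof}

\subsubsection{}\label{sec:generators}

Let $\Sigma'$ be the set of $\alpha$ with $\sZ_\alpha\notin[\fa,\fa]$. For $\alpha\in\Sigma'$, let $E_\alpha$ be the component of $\sZ_\alpha$ orthogonal to $[\fa,\fa]$. These elements generate $\fa$.

Let $\alpha\ne\beta$ lie in $\Sigma'$. If $\alpha-\beta>0$, then $[E_\beta^*,E_\alpha]$ lies in $\fa$ by Proposition~\ref{prop:closed}. It is also orthogonal to $\fa$, by adjointness. So it vanishes. The case $\alpha-\beta<0$ is symmetric, and in all other cases the degree does not occur in $\fG$. Hence
\begin{equation}\label{eq:chevalley}
[E_\alpha,E_\beta^*]=\delta_{\alpha\beta}\,|E_\alpha|^2\,h_\alpha.
\end{equation}
For $\alpha\ne\beta$ this gives $\big|[E_\alpha,E_\beta]\big|^2=-(\alpha,\beta)\,|E_\alpha|^2|E_\beta|^2$, so that
\begin{equation}\label{eq:negative}
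(\alpha,\beta)\le0\qquad\text{for distinct }\alpha,\beta\in\Sigma'.
\end{equation}

\subsubsection{}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii), given (i)]
This is Borcherds' argument \cite{Bor88}. A stable $\alpha$ has $\chi(\alpha,\alpha)\le1$. So the matrix $(\alpha,\beta)$ indexed by $\Sigma'=\Sigma_\mu$ has diagonal entries equal to $2$ or at most $0$. By \eqref{eq:negative}, its other entries are non-positive integers. By \cite[Theorem 11.13.1]{Kac90}, the positive part $\fa'$ of the associated contragredient Lie algebra is presented by \eqref{eq:serre}.

Both $\fa$ and $\fa'$ are quotients of the free Lie algebra on the $E_\alpha$, and in both the generators are independent modulo brackets. By \eqref{eq:chevalley}, the lowering operators $|E_\beta|^{-2}\ad E_\beta^*$ act on brackets by the same formulas in both. Also, in both algebras, a sum of brackets vanishes exactly when every lowering operator kills it. For $\fa'$ this is \cite[Lemma 1.5]{Kac90}. For $\fa$ it holds because such an element is orthogonal to $[\fa,\fa]$. By induction on height, the two quotients coincide.
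\end{proof}

\subsection{The simple roots}\label{sec:simple}

\subsubsection{}

We prove that $\Sigma'=\Sigma_\mu$ in three steps.

\begin{lemma}\label{lem:stable}
Every stable $\alpha$ lies in $\Sigma'$.
\end{lemma}

\begin{proof}
Otherwise $\delta_\alpha$ is a $\bQ$-linear combination of products $\delta_{\alpha_1}*\cdots*\delta_{\alpha_n}$, with $n\ge2$ and all factors of slope $\mu$.

Choose an integral linear function $\vartheta'$ with the same sign as $\vartheta$ on all $0<\beta\le\alpha$, and put $\cL=\bigotimes_i(\det\cV_i)^{-\vartheta'_i}$. For each such $\beta$ of slope $\mu$, this line bundle has degree zero and descends to an ample line bundle on $M_\beta$ \cite{Kin94}. So by \eqref{eq:product},
\[ (\delta_{\alpha_1}*\cdots*\delta_{\alpha_n})(\cL^k)=\chi\big(M_{\alpha_1}\times\cdots\times M_{\alpha_n},\mathcal F\otimes\cL^k\big) \]
for an equivariant K-theory class $\mathcal F$ which does not depend on $k$.

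Specialize the characters of $\sT$ along $s\mapsto\lambda(s)^{-1}$, multiply by $s^{Nk}$ with $N\gg0$, and sum over all large $k$. We obtain a signed sum of Hilbert series of finitely generated modules over a positively graded ring. So its pole at $s=1$ has order at most $1+\sum_j\dim M_{\alpha_j}$. For $\delta_\alpha$ itself we have $\mathcal F=\cO$, and the order is exactly $1+\dim M_\alpha$.

The direct sum map $\prod_jM_{\alpha_j}\to M_\alpha$ has finite fibres, and it misses the dense open stable locus. So $\sum_j\dim M_{\alpha_j}<\dim M_\alpha$, a contradiction.
\end{proof}

\subsubsection{}

\begin{lemma}
If $\nu$ is stable and $(\nu,\nu)=0$, then $n\nu\in\Sigma'$ for all $n\ge1$.
\end{lemma}

\begin{proof}
We construct a linear functional on $\fa_{n\nu}$ which kills brackets but not $\sZ_{n\nu}$.

By \S\ref{sec:assumption}, the space $M_\nu$ has a $\sT$-fixed point. Write it as $\bigoplus_{k=1}^rS_k^{\oplus m_k}$, with distinct stable $S_k$. Since $\nu$ is stable, the $\Ext$-quiver of the $S_k$ has a simple representation of dimension vector $m$ \cite{AL03}. So this quiver is strongly connected, and $\chi(m,m)=0$.

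We claim it is an oriented cycle, with all $m_k=1$. This is clear if $|m|=1$. Otherwise the simple representation has no maps to a one-dimensional one, so $\chi(m,\epsilon_k)\le0$ for all $k$. Since $\chi(m,m)=0$, equality holds throughout. Thus the adjacency matrix has a positive eigenvector with eigenvalue $1$. A strongly connected quiver of spectral radius $1$ is a cycle, and its simple representations have dimension at most one at each vertex.

Number the summands so that $\Ext^1(S_{k+1},S_k)\ne0$, with indices modulo $r$. As $\sT$ is connected, each $S_k$ is $\sT$-fixed, and so admits a grading. Choose graded lifts $\tilde S_k$, for $k\in\bZ$, such that all these extensions have trivial weight. Their iterated extensions form a uniserial hereditary category \cite{Gab73}. So for $a<b$ there is a unique uniserial object $U_{a,b}$ with factors $\tilde S_{a+1},\dots,\tilde S_b$, read from the bottom. Its non-zero subrepresentations of slope $\mu$ are the $U_{a,c}$, with quotients $U_{c,b}$. Also $U_{a+r,b+r}$ is a $\Gamma$-translate of $U_{a,b}$.

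There is a homomorphism from $U(\tilde\fn)$ to the Hall algebra of constructible functions on representations of $\tilde Q$, which sends $e_v$ to the indicator function of the simple representation at $v$ \cite{Lus91, Joy07}. By \eqref{eq:coxeter}, it sends $\delta_{\tilde\alpha}(0)$ to the constant function $1$. The indicator functions of semistable loci satisfy \eqref{eq:HN}, so they are the images of the $\delta_{\tilde\alpha}(\tau)$.

Summing over translates, view each $x\in\fa$ as a $\Gamma$-invariant function. Then $x\mapsto(x(U_{a,b}))_{a<b}$ is a Lie algebra homomorphism to $r$-periodic upper triangular matrices. It takes $g_\mu$ to $(1-\mathsf s)^{-1}$, where $\mathsf s$ is the shift matrix. So it takes $\sZ_{n\nu}$ to $\mathsf s^{nr}/(nr)$. The trace $\sum_{a=1}^rx(U_{a,a+nr})$ vanishes on commutators of periodic matrices, and it equals $1/n$ on $\sZ_{n\nu}$.
\end{proof}

\subsubsection{}

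\begin{lemma}
Every $\alpha\in\Sigma'$ lies in $\Sigma_\mu$.
\end{lemma}

\begin{proof}
Since $\sZ_\alpha\ne0$, there are semistable representations of class $\alpha$. A general one has a filtration with stable factors of some classes $\beta_1,\dots,\beta_n$. We may assume $n\ge2$. Having a subrepresentation of a given class is a closed condition. So every representation of class $\alpha$ has one of class $\beta_1+\cdots+\beta_k$, for each $k$.

Suppose that one of these partial sums is not proportional to $\alpha$. Then a small perturbation $\tau'$ makes it destabilizing, so $\sZ_\alpha(\tau')=0$. Factorize $g_\mu(\tau)$ by $\tau'$-slopes and apply the Baker--Campbell--Hausdorff formula. By induction, $\sZ_\beta(\tau')\in\sZ_\beta(\tau)+[\fa,\fa]$ for all $\beta\le\alpha$ of $\tau$-slope $\mu$. This contradicts $\alpha\in\Sigma'$. So all $\beta_k$ are proportional to $\alpha$.

The variety of representations with a chosen subrepresentation of class $\beta_1$ surjects onto $X_\alpha$. It has dimension $\dim X_\alpha+\chi(\beta_1,\alpha-\beta_1)$. Hence $\chi(\alpha,\alpha)\ge0$. On the other hand, $\beta_1\in\Sigma'$ by Lemma~\ref{lem:stable}, so $(\alpha,\beta_1)\le0$ by \eqref{eq:negative}. Therefore all $\beta_k$ are isotropic.

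It remains to see that proportional isotropic stable classes $\beta,\beta'$ are equal. Write $m\beta=m'\beta'$. The stable representations of class $\beta$ form a curve, and there are no extensions between distinct ones. So a general representation of class $m\beta$ is a direct sum of $m$ of them. Likewise it is a direct sum of $m'$ stable representations of class $\beta'$. By Krull--Schmidt, $m=m'$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Sheaves}\label{sec:sheaves}

\subsubsection{}

Let $X$ be a smooth projective curve or $\bP^2$, and let $\sT$ be trivial. Let $\alpha$ be a primitive numerical class of positive rank. Assume that $\chi(\alpha,\alpha)<0$, and that a stable sheaf of class $\alpha$ exists. On a curve of genus at least two this holds for every such $\alpha$.

Let $\fM_n$ be the stack of Gieseker semistable sheaves of class $n\alpha$. There is no $\Ext^2$ between such sheaves. So $\fM_n$ is smooth of dimension $-n^2\chi(\alpha,\alpha)$, with a projective good moduli space. Its strictly semistable locus has smaller dimension, so every $\fM_n$ contains infinitely many stable sheaves.

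We take $\bigsqcup_n\fM_n$ as the ambient moduli stack, and put $\delta_n=\chi(\fM_n,-)$. The K-Hall product of \cite{KM25} is
\[ (\delta_{n_1}*\cdots*\delta_{n_k})(\mathcal F)=\chi\big(\fM_{n_1}\times\cdots\times\fM_{n_k},\Phi^*\mathcal F\otimes\theta_-\big). \]
Here $\Phi$ is the direct sum map, and $\theta=\se\big(\sum_{j\ne l}\RHom(\cE_j,\cE_l)\big)$ is formed from the universal sheaves and expanded as in \eqref{eq:product}. By \cite{KM25}, the coefficients $\sZ_n$ of $\log(1+\sum\delta_n)$ are Liu's invariants.

\begin{theorem}\label{thm:sheaves}
The $\delta_n$ freely generate an associative algebra. Hence the $\sZ_n$ freely generate a Lie algebra.
\end{theorem}

\begin{proof}
Suppose there is a non-trivial linear relation among the products of total degree $n$. Let $(n_1,\dots,n_k)$ be a shortest word which occurs in it. Choose pairwise non-isomorphic stable sheaves $E_j$ of class $n_j\alpha$.

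Let $\mathfrak W$ be the stack of sheaves with a filtration whose factors are $E_1,\dots,E_k$, from the bottom up. It is smooth, and proper over $\fM_n$. There are no maps between distinct $E_j$, so the filtration is unique, also in families. Hence $\mathfrak W\to\fM_n$ is a closed immersion. Each character $\psi$ of $\bG_m^k=\prod\operatorname{Aut}(E_j)$ defines a line bundle on $\mathfrak W$. We evaluate the relation on its pushforward $\mathcal F_\psi$, which is perfect because $\fM_n$ is smooth.

Words of length greater than $k$ contribute zero, since $\Phi^{-1}(\mathfrak W)$ is then empty. For a word of length $k$, the preimage consists of the points $(E_{\sigma(1)},\dots,E_{\sigma(k)})$, for those permutations $\sigma$ which produce that word.

At such a point the tangent space to the product is $\bigoplus_j\Ext^1(E_j,E_j)$, and the tangent space to $\mathfrak W$ is $\bigoplus_{j<l}\Ext^1(E_l,E_j)$. So the intersection is a reduced point, with excess bundle $\bigoplus_{j<l}\Ext^1(E_j,E_l)$. The Euler class of the excess bundle cancels half of $\theta$. The point therefore contributes the constant term of $\psi\rho_\sigma$. Here $\rho_\sigma$ is the expansion, in the region $|z_{\sigma(1)}|\gg\cdots\gg|z_{\sigma(k)}|$, of
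\[ \rho=\prod_{j<l}(1-z_l/z_j)^{n_jn_l\chi(\alpha,\alpha)}. \]
As $\psi$ is arbitrary, we get $\sum_\sigma c_\sigma\rho_\sigma=0$. Here $c_\sigma$ is the coefficient of the word produced by $\sigma$, and $c_{\mathrm{id}}\ne0$.

All exponents in $\rho$ are negative. So multiplying by a suitable Laurent polynomial replaces $\rho$ by $\prod_j(1-z_{j+1}/z_j)^{-1}$. The expansion of this function has constant term $1$ for $\sigma=\mathrm{id}$, and constant term $0$ for every other $\sigma$. Hence $c_{\mathrm{id}}=0$, a contradiction.

Finally, $\sZ_n$ differs from $\delta_n$ by products of earlier terms. So the $\sZ_n$ are also free generators of the associative algebra, and therefore generate a free Lie algebra.
\end{proof}

\end{document}
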